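# Acute sets: optimal exponential size with a fixed margin, and a constant-factor upper bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerencsér and Harangi constructed $2^{d-1}+1$ points in $\mathbb R^d$ that determine only acute angles. The largest angle in their construction tends to $\pi/2$ as $d$ grows. We show that for every $\varepsilon>0$ there are $(2-\varepsilon)^d$ points with all angles below $\pi/2-\delta$, where $\delta>0$ does not depend on $d$. This answers a question of Kupavskii and Zakharov, who obtained $(\sqrt2-\varepsilon)^d$. We also prove that for $d\ge2$ every acute set in $\mathbb R^d$ has fewer than $(1-10^{-10})2^d$ points. This answers a recent question of Gerencsér and Harangi.

## 1. Introduction

A set in $\mathbb R^d$ is *acute* if every angle determined by three of its points is less than $\pi/2$. It is *nonobtuse* if every such angle is at most $\pi/2$. Let $f(d,\alpha)$ be the largest size of a set in $\mathbb R^d$ with all angles less than $\alpha$, and put
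$$f(d)=f(d,\pi/2),\qquad F(\alpha)=\limsup_{d\to\infty}f(d,\alpha)^{1/d}.$$

### Previous results

Danzer and Grünbaum [2] proved that a nonobtuse set has at most $2^d$ points, and that $f(d)\le 2^d-1$ for $d\ge2$. After work of Erdős and Füredi [3], Harangi [6] and Zakharov [11], Gerencsér and Harangi [4] proved $f(d)\ge2^{d-1}+1$. In December 2026 they improved the upper bound [5]. The best known bounds are thus
$$2^{d-1}+1\le f(d)\le 2^d\Big(1-\frac{c}{d\log(d+1)}\Big).$$
They leave open in [5] whether $f(d)\le c_02^d$ for an absolute constant $c_0<1$.

The construction of [4] gives $F(\pi/2)=2$, but it has angles extremely close to $\pi/2$. For a fixed margin, Kupavskii and Zakharov [7] proved
$$\lim_{\alpha\to\pi/2^-}F(\alpha)\ge\sqrt2,\qquad F(\pi/2-\delta)\le2-\delta^2\quad\text{for small }\delta>0.$$
They asked whether the limit equals $2$ [7, Question 1]. To my knowledge, $\sqrt2$ has remained the best lower bound.

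### New results

We answer both questions.

**Theorem 1.** *For every $0<\varepsilon\le 1/2$ there is $\delta>0$ such that*
$$f(d,\pi/2-\delta)\ge(2-\varepsilon)^d$$
*for all sufficiently large $d$. Hence $\lim_{\alpha\to\pi/2^-}F(\alpha)=2$. One can take $\delta=\exp(-\exp(C\varepsilon^{-1}\log^2(1/\varepsilon)))$ with an absolute constant $C$.*

**Theorem 2.** *Let $d\ge2$, and let $S\subset\mathbb R^d$ be nonobtuse with $|S|\ge(1-10^{-10})2^d$. Then there are a vector $v\ne0$ and a set $Z$, contained in a hyperplane orthogonal to $v$, such that*
$$|Z|\ge0.4\cdot2^d\qquad\text{and}\qquad Z\cup(Z+v)\subseteq S.$$
*In particular, $S$ contains the vertices of a rectangle. Hence*
$$f(d)<(1-10^{-10})\,2^d .$$

Theorem 1 strengthens the conclusion of [4] that acute sets attain the exponential rate $2$. By the upper bound of [7], the loss of $\varepsilon$ is unavoidable. Theorem 2 shows that the construction of [4] is optimal up to a constant factor strictly less than $2$; the constant has not been optimized. We do not increase the number $2^{d-1}+1$ itself, which may be the exact value of $f(d)$.

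The two proofs are independent. Throughout, $|x|$ denotes the Euclidean norm of a vector $x$.

## 2. Proof of Theorem 1

Kupavskii and Zakharov use copies of the set from [4] on disjoint blocks of coordinates. We use *overlapping* blocks and add up the perturbations belonging to the different blocks. The blocks are chosen so that two words of a high-rate code differ on most of them, as in the distance amplification of Alon, Bruck, Naor, Naor and Roth [1].

### 2.1. One block

The following is an infinitesimal form of the perturbation in [4].

Fix $k\ge1$. Let $x\mapsto\phi_x$ be a bijection from $\{0,1\}^k$ to $\{(8k)^j:1\le j\le2^k\}$, and put
$$H=\max_x\phi_x^2=(8k)^{2^{k+1}},\qquad w_x=\frac{\phi_x^2}{4k}\,(\mathbf 1-2x)\in\mathbb R^k,$$
where $\mathbf 1=(1,\dots,1)$. For $x,y,z\in\{0,1\}^k$ define
$$Q(x,y,z)=\langle w_x-w_y,z-y\rangle+\langle w_z-w_y,x-y\rangle+(\phi_x-\phi_y)(\phi_z-\phi_y).$$

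**Lemma 3.** *We always have $|Q(x,y,z)|\le2H$. If $y\in\{x,z\}$, then $Q(x,y,z)=0$. If $y\notin\{x,z\}$ and $\langle x-y,z-y\rangle=0$, then $Q(x,y,z)\ge1$.*

*Proof.* Each coordinate of $w_x-w_y$ has absolute value at most $H/(2k)$. The three terms of $Q$ are therefore bounded in absolute value by $H/2$, $H/2$ and $H$. The second assertion is clear.

In the third case, $x-y$ and $z-y$ have disjoint supports, of sizes $i,j\ge1$ with $i+j\le k$. In particular, $x,y,z$ are distinct. Since $x$ and $y$ agree on the support of $z-y$,
$$\langle\mathbf 1-2x,z-y\rangle=\langle\mathbf 1-2y,z-y\rangle=j.$$
Using also the symmetric identity, we get
$$
\begin{aligned}
Q&=\frac{j(\phi_x^2-\phi_y^2)+i(\phi_z^2-\phi_y^2)}{4k}+(\phi_x-\phi_y)(\phi_z-\phi_y)\\
&\ge\frac{\phi_x^2+\phi_z^2}{4k}-\frac{\phi_y^2}4+(\phi_x-\phi_y)(\phi_z-\phi_y).
\end{aligned}
$$
If $\phi_y$ is the largest of the three values, then $Q\ge\phi_y^2\big((7/8)^2-1/4\big)\ge1$.

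Otherwise we may assume that $\phi_x$ is the largest. Then $\phi_y\le\phi_x/(8k)$, and the last product is at least $-\phi_x\phi_y$. Hence
$$Q\ge\phi_x^2\Big(\frac1{4k}-\frac1{256k^2}-\frac1{8k}\Big)\ge\frac{\phi_x^2}{16k}\ge1.\qquad\square$$

### 2.2. Choosing the blocks

Fix $0<\gamma<1/2$ and put
$$r=\lceil3\ln(6/\gamma)\rceil,\qquad k=\lceil r/\gamma\rceil.$$
Let $n$ be a positive multiple of $k$ and let $m=rn/k$. Then $r\le k$ and $n/k\le m\le\gamma n$.

**Lemma 4.** *There are $r$ partitions of $[n]$ into blocks of size $k$ such that every $A\subseteq[n]$ with $|A|\ge\gamma n$ meets at least $2m/3$ of the $m$ blocks, counted with multiplicity.*

*Proof.* Choose the partitions independently and uniformly at random, with labelled blocks. It suffices to treat sets $A$ of size $a=\lceil\gamma n\rceil$.

The union of $j$ specified blocks of one partition is a uniformly random set of size $jk$. It misses $A$ with probability at most $(1-a/n)^{jk}\le e^{-ajk/n}$. So a specified collection of at least $m/3$ blocks misses $A$ with probability at most
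$$e^{-amk/(3n)}=e^{-ar/3}\le(\gamma/6)^a.$$
There are at most $\binom na2^m\le(2e/\gamma)^a$ choices of $A$ and of the collection. Since $2e<6$, the union bound finishes the proof. $\square$

### 2.3. The construction

Let $h$ be the binary entropy function. A Hamming ball of radius $\gamma n$ has at most $2^{h(\gamma)n}$ points. The greedy (Gilbert–Varshamov) argument therefore gives a code $\mathcal C\subseteq\{0,1\}^n$ with minimum distance at least $\gamma n$ and
$$|\mathcal C|\ge2^{(1-h(\gamma))n}.$$

For a block $b$ from Lemma 4, let $x_b\in\{0,1\}^k$ be the restriction of $x$ to $b$. Regard $w_{x_b}$ as a vector of $\mathbb R^n$ supported on $b$. Define
$$W(x)=\sum_bw_{x_b},\qquad s=\frac1{6kH^2},\qquad \Phi(x)=\Big(x+sW(x),\ \sqrt s\,(\phi_{x_b})_b\Big)\in\mathbb R^{n+m}.$$
Each coordinate lies in $r\le k$ blocks, so every coordinate of $W(x)-W(y)$ has absolute value at most $H$. Since $sH\le1$, it follows that
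$$|\Phi(x)-\Phi(y)|^2\le4n+m\le5n.\tag{1}$$

Let $x,y,z\in\mathcal C$ with $y\notin\{x,z\}$, and put
$$J=\langle x-y,z-y\rangle=\#\{i:x_i=z_i\ne y_i\}.$$
Expanding the inner product gives
$$\langle\Phi(x)-\Phi(y),\Phi(z)-\Phi(y)\rangle=J+s\sum_bQ(x_b,y_b,z_b)+s^2\langle W(x)-W(y),W(z)-W(y)\rangle.\tag{2}$$

Call a block *exceptional* if it contains one of the coordinates counted by $J$. There are at most $rJ$ exceptional blocks, and each has $Q\ge-2H$. By Lemma 3, every other block has $Q\ge0$, and has $Q\ge1$ if it meets the supports of both $x-y$ and $z-y$. By Lemma 4, at least $m/3$ blocks meet both supports. Therefore
$$\sum_bQ(x_b,y_b,z_b)\ge\frac m3-rJ-2HrJ\ge\frac n{3k}-3HrJ.$$
Since $3Hrs\le1$, the quantity in (2) is at least
$$J(1-3Hrs)+\frac{sn}{3k}-s^2H^2n\ \ge\ \frac{sn}{6k}=\frac n{36k^2H^2}.$$

Taking $z=x$ shows that $\Phi$ is injective on $\mathcal C$. By (1), every angle in $\Phi(\mathcal C)$ has cosine at least
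$$\delta=\frac1{180k^2H^2},$$
and so is less than $\pi/2-\delta$. This $\delta$ depends only on $\gamma$.

Given $\varepsilon$, choose $\gamma$ so that $2^{(1-h(\gamma))/(1+\gamma)}>2-\varepsilon$. Given a large $d$, let $n$ be the largest multiple of $k$ with $(1+\gamma)n\le d$. Then $n+m\le d$, and
$$|\Phi(\mathcal C)|\ge2^{(1-h(\gamma))(d/(1+\gamma)-k)}\ge(2-\varepsilon)^d.$$
We may take $\gamma=c\,\varepsilon/\log(1/\varepsilon)$ with a small absolute constant $c$. Then
$$\log\log(1/\delta)=O(k)=O\big(\varepsilon^{-1}\log^2(1/\varepsilon)\big).$$
This proves Theorem 1. $\blacksquare$

## 3. Proof of Theorem 2

Gerencsér and Harangi [5] find many pairs of points with nearly equal midpoints. We instead find many pairs with nearly equal *differences*. Our normalization by the covariance matrix comes from [5], and Lemmas 5 and 6 below are variants of their Lemmas 5.2 and 2.1.

The new step is in Sections 3.2 and 3.3. We slightly enlarge the tiles of a packing and obtain the pairs from the resulting overlaps, with no loss depending on the dimension.

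We use the following standard facts. See [9] for the first three.

* **Brunn–Minkowski.** For convex bodies $A,B$ and $0\le\lambda\le1$, we have $\operatorname{vol}((1-\lambda)A+\lambda B)\ge(\operatorname{vol}A)^{1-\lambda}(\operatorname{vol}B)^\lambda$.
* The surface area of convex bodies is continuous, and is monotone under inclusion.
* **Cauchy's projection formula.** For a convex body $B$ with outer unit normal $\mathbf n$ and a vector $z\neq0$, the projection $B|z^\perp$ satisfies $|z|\operatorname{vol}_{d-1}(B|z^\perp)=\frac12\int_{\partial B}|\langle\mathbf n,z\rangle|$.
* One-dimensional marginals of the uniform measure on a convex body are log-concave. A log-concave probability density on $\mathbb R$ with variance $1$ is bounded by $1$ [8, Lemma 5.5].

### 3.1. Preliminaries

Write $N=|S|=\rho\,2^d$, so that $\rho\ge1-10^{-10}$. Put
$$K=\operatorname{conv}S,\qquad D=K-K,\qquad\Delta=(S-S)\setminus\{0\}.$$
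Since $S$ is nonobtuse,
$$0\le\langle x-p,q-p\rangle\le|q-p|^2\qquad(p,q\in S,\ x\in K).\tag{3}$$
Consequently,
$$\langle w,v\rangle\le|v|^2\qquad(w\in D,\ v\in\Delta).\tag{4}$$

By (3), the subsets $(p+K)/2$ and $(q+K)/2$ of $K$ lie on opposite sides of the bisector of $p$ and $q$. This is the Danzer–Grünbaum packing. Comparing volumes in the affine hull gives $N\le2^{\dim K}$, so $K$ is full-dimensional.

Translate $S$ so that the centroid of $K$ is $0$, and let $X$ be uniform in $K$. Let $T$ be the positive definite square root of the covariance matrix of $X$, and write $\bar x=T^{-1}x$. For every unit vector $\omega$, the variable $\langle\omega,\bar X\rangle$ has mean $0$ and variance $1$.

In particular, $T^{-1}K$ has width at least $2$ in every direction. So $T^{-1}D$ contains the ball of radius $2$ about $0$. Let $\|\cdot\|$ be the norm with unit ball $T^{-1}D$. By (4), every $v\in\Delta$ lies on the boundary of $D$. Thus
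$$\|\xi\|\le|\xi|/2\quad(\xi\in\mathbb R^d),\qquad\|\bar v\|=1\quad(v\in\Delta).\tag{5}$$

**Lemma 5.** *Let $\omega$ be a unit vector.*

*(a) We have $\frac1N\sum_{p\in S}|\langle\omega,\bar p\rangle|\le2$.*

*(b) If an interval $I$ contains $\langle\omega,\bar p\rangle$ for at least $0.8\cdot2^d$ points $p\in S$, then its length exceeds $1/8$.*

*Proof.* (a) Let $P$ be uniform in $S$ and independent of $X$. Then $(P+X)/2$ is uniform on a subset of $K$ of relative volume $\rho$. Comparing second moments gives
$$\tfrac14\big(\mathbb E\langle\omega,\bar P\rangle^2+1\big)\le1/\rho.$$
So $\mathbb E\langle\omega,\bar P\rangle^2\le4$, and (a) follows by Cauchy–Schwarz.

(b) Put $\zeta=\langle\omega,\bar X\rangle$. For an interval $J$, let $K_J=\{x\in K:\langle\omega,\bar x\rangle\in J\}$. The sets $(p+K_J)/2$ with $\langle\omega,\bar p\rangle\in I$ have disjoint interiors and lie in $K_{(I+J)/2}$. Therefore
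$$\mathbb P\big(\zeta\in(I+J)/2\big)\ge0.8\,\mathbb P(\zeta\in J).$$
Start with $J=[-2,2]$, which has probability at least $3/4$ by Chebyshev's inequality, and iterate six times. We obtain an interval of length at most $|I|+1/16$ and of probability at least $\frac34(0.8)^6>0.19$. The density of $\zeta$ is at most $1$, so $|I|>0.19-1/16>1/8$. $\square$

**Lemma 6.** *Let $(p_i,q_i)$ be pairs of points of $S$ whose endpoints form a set of at least $0.8\cdot2^d$ points. Put $v_i=q_i-p_i$, and suppose that $|\bar v_i-\bar v_j|\le0.04$ for all $i,j$. Then all the $v_i$ are equal, and $\langle p_j-p_i,v_i\rangle=0$ for all $i,j$.*

*Proof.* By (3), the affine functions
$$f_i(x)=\langle x-p_i,v_i\rangle,\qquad g_i(x)=\langle q_i-x,v_i\rangle=|v_i|^2-f_i(x)$$
are nonnegative on $S$. Put
$$a_{ij}=f_i(p_j)+g_i(q_j)=\langle v_i-v_j,v_i\rangle\ge0.$$
Let $M=\max_{i,j}|T(v_i-v_j)|$ and $\beta=0.04M$. Then
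$$a_{ij}+a_{ji}=|v_i-v_j|^2=\langle T(v_i-v_j),\bar v_i-\bar v_j\rangle\le\beta.$$
So all the numbers $a_{ij}$, $f_i(p_j)$ and $g_i(q_j)$ lie in $[0,\beta]$. If $M=0$, we are done.

Suppose that $M>0$, and relabel so that $M=|T(v_1-v_2)|$. The function $f_1-f_2$ takes values in $[-\beta,\beta]$ at all the $p_j$. At all the $q_j$ it takes values in $c+[-\beta,\beta]$, where
$$c=|v_1|^2-|v_2|^2=a_{12}-a_{21}\in[-\beta,\beta].$$
Hence its values at all endpoints lie in an interval of length $3\beta=0.12M$.

On the other hand, $(f_1-f_2)(x)=M\langle\omega,\bar x\rangle+\text{const}$ for the unit vector $\omega=T(v_1-v_2)/M$. Since $0.12<1/8$, this contradicts Lemma 5(b). $\square$

### 3.2. A lemma on polytopes

At most points just outside a polytope, all violated constraints have nearly the same normal. The next lemma makes this precise, uniformly in the dimension. From now on,
$$\tau=2\cdot10^{-8},\qquad\theta=10^{-3}.$$

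**Lemma 7.** *Given finitely many unit vectors $u_i$ and real numbers $b_i$, let*
$$B_s=\{\xi\in\mathbb R^d:\langle\xi,u_i\rangle\le b_i+s\text{ for all }i\}\qquad(s\in\mathbb R).$$
*Suppose that $B_0$ is bounded and has nonempty interior. Put $\nu=\operatorname{vol}/\operatorname{vol}(B_0)$ and $V(s)=\nu(B_s)$. Then there are $t>0$ and a Borel set $G\subseteq B_t$ with the following properties.*

*(a) $V(t)-V(t/2)\ge\tau/2$, $\ V(t)\le e^\tau$, and $\ t\operatorname{area}(\partial B_t)/\operatorname{vol}(B_0)\le\tau e^\tau$.*

*(b) $\nu(G)\le\tau$ and $\nu\big(B_t\setminus(\operatorname{int}B_0\cup G)\big)\le0.041\,\tau$.*

*(c) For each $\xi\in G$ there is a unit vector $\omega$ such that $|u_i-\omega|\le\theta$ whenever $\langle\xi,u_i\rangle\ge b_i$.*

*Proof.* The $B_s$ are the sublevel sets of $\psi(\xi)=\max_i(\langle\xi,u_i\rangle-b_i)$, and $|\nabla\psi|=1$ almost everywhere. By the coarea formula, $V$ is continuous, vanishes for $s\le\min\psi$, and satisfies
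$$V'(s)=\operatorname{area}(\partial B_s)/\operatorname{vol}(B_0)\qquad(s>\min\psi).$$
Surface area is monotone, so **$V$ is convex**. Also $(1-\lambda)B_s+\lambda B_{s'}\subseteq B_{(1-\lambda)s+\lambda s'}$, so Brunn–Minkowski shows that **$V$ is log-concave**.

Put
$$\kappa=V'(0)>0,\qquad t=\tau/\kappa,\qquad R=0.04/\kappa.$$
Convexity gives $V(t)-V(t/2)\ge\kappa t/2$. Log-concavity gives $V(t)\le e^{\kappa t}$ and $V'(t)\le\kappa V(t)$. This proves (a).

Convexity also gives $V(-R)\ge1-\kappa R=0.96$ and $V'(-R)\le\kappa$. Log-concavity gives $V'(-R)\ge\kappa V(-R)$. Thus
$$0.96\,\tau\le tV'(-R)\le\tau.\tag{6}$$

Let $G$ consist of all points $\xi=\xi_0+s\omega$, where $\xi_0$ is in the relative interior of a facet of $B_{-R}$, the vector $\omega$ is the outer unit normal of that facet, and $R\le s\le R+t$. For such a point,
$$\langle\xi,u_i\rangle-b_i\le-R+s\langle\omega,u_i\rangle\qquad\text{for all }i.\tag{7}$$
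Equality holds, with $u_i=\omega$, for a constraint defining the facet. Hence $\psi(\xi)=s-R\in[0,t]$, and so $G\subseteq B_t\setminus\operatorname{int}B_0$.

The set $G$ is a union of right prisms of height $t$, one for each facet of $B_{-R}$. They are disjoint, because $\xi_0$ is the point of $B_{-R}$ nearest to $\xi$. So $\nu(G)=tV'(-R)$. Now (b) follows from (6) and the inequality $e^\tau-1-0.96\tau\le0.041\tau$.

Finally, if $\langle\xi,u_i\rangle\ge b_i$, then (7) gives $\langle\omega,u_i\rangle\ge R/(R+t)$. Therefore
$$|u_i-\omega|^2\le2t/R=50\tau=\theta^2.\qquad\square$$

### 3.3. Many short and nearly parallel differences

For $v\in\Delta$ put
$$u_v=\frac{\bar v}{|\bar v|},\qquad b_v=\frac{|v|^2}{2|\bar v|}.$$

**Proposition 8.** *There is a unit vector $\omega$ such that, for at least $0.41N$ points $p\in S$, some $q\in S\setminus\{p\}$ satisfies*
$$|u_{q-p}-\omega|\le\theta\qquad\text{and}\qquad|\bar q-\bar p|\le100.$$

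*Proof.* Apply Lemma 7 to $(u_v,b_v)_{v\in\Delta}$. Its hypotheses hold because $\Delta=-\Delta$ spans $\mathbb R^d$ and every $b_v$ is positive. We keep the notation of that lemma, and put
$$L_s=T^{-1}B_s=\{x:\langle x,v\rangle\le|v|^2/2+s|\bar v|\text{ for all }v\in\Delta\}.$$

**Step 1: the translates $p+L_t$ overlap.** We have $L_t=-L_t$ and $L_0+L_t\subseteq2L_{t/2}$. By (4), we also have $D/2\subseteq L_0$. Brunn–Minkowski, applied to $K+L_t$ and its negative, gives
$$\operatorname{vol}(S+L_t)\le\operatorname{vol}(K+L_t)\le\operatorname{vol}(D/2+L_t)\le2^d\operatorname{vol}(L_{t/2}).\tag{8}$$

For each $y\in\mathbb R^d$, list the points $p\in S$ with $y\in p+L_t$ in order of increasing distance from $y$. Break ties by a fixed ordering of $S$. Let $\Omega$ be the set of triples $(p,q,y)$ such that $q$ immediately precedes $p$ in the list of $y$.

Let $\mu$ be counting measure in $(p,q)$ times Lebesgue measure in $y$, divided by $N\operatorname{vol}(L_0)$. A list of length $j\ge1$ contributes $j-1$ triples. So (8) and Lemma 7(a) give
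$$
\begin{aligned}
\mu(\Omega)&=\frac{N\operatorname{vol}(L_t)-\operatorname{vol}(S+L_t)}{N\operatorname{vol}(L_0)}\ \ge\ V(t)-\rho^{-1}V(t/2)\\
&\ge\ \tau/2-(\rho^{-1}-1)e^\tau\ \ge\ 0.494\,\tau.
\end{aligned}\tag{9}
$$

For a triple in $\Omega$, write
$$v=q-p,\qquad\xi=T(y-p),\qquad\xi'=T(y-q).$$
Give $S\times B_t$ the product of the uniform probability measure on $S$ and $\nu$. A triple is determined by $(p,y)$, and also by $(q,y)$. Hence both maps
$$(p,q,y)\mapsto(p,\xi),\qquad(p,q,y)\mapsto(q,\xi')\tag{10}$$
are measure-preserving injections of $\Omega$ into $S\times B_t$. A direct computation gives
$$\langle\xi,u_v\rangle-b_v=\sigma,\qquad\langle\xi',u_{-v}\rangle-b_{-v}=-\sigma,\qquad\text{where }\ \sigma=\frac{|y-p|^2-|y-q|^2}{2|\bar v|}\ge0.\tag{11}$$

**Step 2: most overlaps have a short difference.** Let
$$E=\big\{(p,\xi)\in S\times B_t:\ \xi-\tfrac t{50}\bar p\notin B_t\big\}.$$
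For a vector $z\ne0$, the set $\{\xi\in B_t:\xi-z\notin B_t\}$ meets each line parallel to $z$ in length at most $|z|$. By Cauchy's formula, its volume is at most $\frac12\int_{\partial B_t}|\langle\mathbf n,z\rangle|$. Take $z=t\bar p/50$ and average over $p$. By Lemmas 5(a) and 7(a), the measure of $E$ is at most
$$\frac t{50}\cdot\frac{\operatorname{area}(\partial B_t)}{\operatorname{vol}(B_0)}\le0.02\,\tau e^\tau.$$

Discard all triples with $(p,\xi)\in E$ or $(q,\xi')\in E$. By (10), they have total measure at most $0.041\tau$.

For a remaining triple, both $\xi-\frac t{50}\bar p$ and $\xi'-\frac t{50}\bar q$ lie in $B_t$. Apply the constraint indexed by $v$ to the first point, and the constraint indexed by $-v$ to the second. By (11),
$$\sigma-\tfrac t{50}\langle\bar p,u_v\rangle\le t,\qquad-\sigma+\tfrac t{50}\langle\bar q,u_v\rangle\le t.$$
Adding these inequalities gives $|\bar v|\le100$.

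**Step 3: fixing the direction.** By (11), every triple has $\xi\in B_t\setminus\operatorname{int}B_0$. Discard also the triples with $\xi\notin G$. By Lemma 7(b), they have measure at most $0.041\tau$.

By (9), the surviving triples have measure at least $0.412\tau$. The first map in (10) sends them into $S\times G$, and $\nu(G)\le\tau$. By Fubini's theorem, some fixed $\xi\in G$ occurs in surviving triples with at least $0.41N$ different points $p$.

Let $\omega$ be the vector that Lemma 7(c) gives for this $\xi$. By (11), each of these triples has $\langle\xi,u_v\rangle\ge b_v$, and hence $|u_v-\omega|\le\theta$. $\square$

### 3.4. End of the proof

Take pairs $(p_i,q_i)$, $1\le i\le\ell$, from Proposition 8, with distinct $p_i$ and $\ell\ge0.41N$. Write $v_i=q_i-p_i$ and $\bar v_i=\lambda_iu_i$, where
$$|u_i|=1,\qquad|u_i-\omega|\le\theta,\qquad0<\lambda_i\le100.$$
By (5), we have $\|u_i\|=1/\lambda_i$ and $\|u_i-u_j\|\le\theta$. Hence
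$$|\lambda_i^{-1}-\lambda_j^{-1}|\le\theta,\qquad\text{that is,}\qquad|\lambda_i-\lambda_j|\le\theta\lambda_i\lambda_j.\tag{12}$$
We also use the identity
$$\bar v_i-\bar v_j=\lambda_i(u_i-u_j)+(\lambda_i-\lambda_j)u_j.\tag{13}$$

*The $2\ell$ endpoints are distinct.* By (12) and (13), $\|\bar v_i-\bar v_j\|\le2\theta\lambda_i\le0.2$. If $q_i=q_j$ with $i\ne j$, then $v_i-v_j=p_j-p_i\in\Delta$, contrary to (5). If $q_i=p_j$, then $v_i+v_j=q_j-p_i\in D$, contrary to $\|\bar v_i+\bar v_j\|\ge2-0.2$. So there are $2\ell\ge0.82N\ge0.8\cdot2^d$ distinct endpoints.

*The differences are nearly equal.* Since the endpoints are distinct, Lemma 5(a) gives
$$0.99\sum_i\lambda_i\le\sum_i\langle\omega,\bar q_i-\bar p_i\rangle\le\sum_{p\in S}|\langle\omega,\bar p\rangle|\le2N.$$
So some $\lambda_i$ is at most $2/(0.99\cdot0.41)<5$. By (12), every $\lambda_j$ is then at most $1/0.199<5.1$. Now (12) and (13) give
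$$|\bar v_i-\bar v_j|\le(2\cdot5.1+5.1^2)\,\theta<0.04.$$

By Lemma 6, all the $v_i$ equal one vector $v\ne0$, and $Z=\{p_1,\dots,p_\ell\}$ lies in a hyperplane orthogonal to $v$. Moreover, $Z\cup(Z+v)\subseteq S$ and $|Z|\ge0.4\cdot2^d>1$. In particular, $p_1,p_2,p_2+v,p_1+v$ are the vertices of a rectangle, so $S$ is not acute. This proves Theorem 2. $\blacksquare$

## References

[1] N. Alon, J. Bruck, J. Naor, M. Naor and R. M. Roth, Construction of asymptotically good low-rate error-correcting codes through pseudo-random graphs, *IEEE Trans. Inform. Theory* 38 (1992), 509–516.

[2] L. Danzer and B. Grünbaum, Über zwei Probleme bezüglich konvexer Körper von P. Erdős und von V. L. Klee, *Math. Z.* 79 (1962), 95–99.

[3] P. Erdős and Z. Füredi, The greatest angle among $n$ points in the $d$-dimensional Euclidean space, *Ann. Discrete Math.* 17 (1983), 275–283.

[4] B. Gerencsér and V. Harangi, Acute sets of exponentially optimal size, *Discrete Comput. Geom.* 62 (2019), 775–780; arXiv:1709.03411.

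[5] B. Gerencsér and V. Harangi, An improved upper bound for acute sets, arXiv:2612.04183 (2026).

[6] V. Harangi, Acute sets in Euclidean spaces, *SIAM J. Discrete Math.* 25 (2011), 1212–1229.

[7] A. Kupavskii and D. Zakharov, The right acute angles problem?, *European J. Combin.* 89 (2020), 103144; arXiv:1910.00798.

[8] L. Lovász and S. Vempala, The geometry of logconcave functions and sampling algorithms, *Random Structures Algorithms* 30 (2007), 307–358.

[9] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[10] C. Schütt and E. Werner, The convex floating body, *Math. Scand.* 66 (1990), 275–290. (The use of the inner parallel body $B_{-R}$ in Lemma 7 follows the idea of their rolling-ball lemma.)

[11] D. Zakharov, Acute sets, *Discrete Comput. Geom.* 61 (2019), 212–217.
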